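\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\Hr}{H^1_r(\RT)}
\newcommand{\irt}{\int_{\RT}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\bf Infinitely many solutions for the Schr\"odinger--Maxwell system\\ with a general nonlinearity and an arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the multiplicity theorem of Berestycki and Lions survives the coupling with an electrostatic field. Under their hypotheses on the nonlinearity $g$ and mild growth restrictions on its primitive $G$, the Schr\"odinger--Maxwell system in $\RT$ has infinitely many radial solutions for every coupling constant $q>0$ if and only if $\limsup_{s\to+\infty}G(s)/s^3=+\infty$. No Ambrosetti--Rabinowitz or monotonicity condition is required. When $g$ grows less than quadratically, the largest number of nodal domains of a radial solution is of order exactly $1/q$ as $q\to0$.
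\end{abstract}

\section{Introduction}

Berestycki and Lions \cite{BL1,BL2} showed that the scalar field equation $-\Delta u=g(u)$ has infinitely many radial solutions of finite energy under hypotheses which, in $\RT$, read as follows:
\begin{enumerate}[label=(g\arabic*), ref=(g\arabic*)]
\item\label{g1} $g:\R\to\R$ is continuous and odd;
\item\label{g2} $-\infty<\liminf_{s\to0^+}g(s)/s\le\limsup_{s\to0^+}g(s)/s=-m<0$;
\item\label{g3} $\limsup_{s\to+\infty}g(s)/s^5\le0$;
\item\label{g4} $G(\zeta):=\int_0^\zeta g(s)\,ds>0$ for some $\zeta>0$.
\end{enumerate}
If the field carries a charge $q>0$, the equation becomes the electrostatic Schr\"odinger--Maxwell system (see \cite{BF})
\begin{equation}\label{SM}
\left\{\begin{array}{ll}
-\Delta u+q\phi u=g(u)&\hbox{in }\RT,\\
-\Delta\phi=qu^2&\hbox{in }\RT.
\end{array}\right.
\end{equation}
After eliminating $\phi$, the corresponding functional is
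\[
I_q(u)=\frac12A(u)+\frac{q^2}4D(u)-\irt G(u),
\]
where
\[
A(u)=\irt|\nabla u|^2,\qquad D(u)=\irt\irt\frac{u^2(x)u^2(y)}{4\pi|x-y|}\,dx\,dy.
\]

Azzollini, d'Avenia and Pomponio asked how much of the Berestycki--Lions theory persists for \eqref{SM}. Assuming \ref{g1}--\ref{g4}, they found a positive solution for small $q$ in \cite{ADP1}. In \cite{ADP2}, combining a truncation with the method of \cite{HIT}, they proved that for each $h$ there are $h$ pairs of radial solutions when $q<q(h)$. Two questions remain. For which $g$ are there infinitely many solutions, whatever the coupling? And how does the admissible coupling depend on $h$ for the other $g$?

For $g(s)=-s+|s|^{p-1}s$, Ambrosetti and Ruiz \cite{AR} obtained infinitely many solutions for all $q$ if $2<p<5$, whereas for $1<p\le2$ there is no nontrivial solution when $q$ is large \cite{Ru}. Solutions with a prescribed number of nodes were constructed in \cite{KS} for $3<p<5$ and in \cite{Ia} for $3\le p<5$. The multiplicity results known to us for more general nonlinearities and all $q$ rely on a monotonicity assumption, or on a variant of the Ambrosetti--Rabinowitz inequality $sg(s)\ge\mu G(s)$ with $\mu\ge3$. See for instance \cite{Se}, the papers \cite{LM,LWZ} for problems with a potential, and \cite{CW} for the coercive range. Conditions of this kind serve to bound Palais--Smale sequences. Indeed, the Pohozaev identity only gives
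\[
I_q(u)=\frac13A(u)-\frac{q^2}6D(u),
\]
so that, in contrast with the case $q=0$, the level of a solution does not control its norm. The monotonicity trick \cite{St,Je} avoids this difficulty, but only for almost every $q$.

We impose no lower bound on $sg(s)/G(s)$. Our only additional hypothesis restricts the growth of $G$ from above:
\begin{enumerate}[label=(g\arabic*), ref=(g\arabic*)]\setcounter{enumi}{4}
\item\label{g5} either $\liminf_{s\to+\infty}G(s)/s^4\le0$, or there is $\rho<6$ such that $\limsup_{s\to+\infty}G(ts)/G(s)\le t^\rho$ for every $t>1$.
\end{enumerate}
It holds for every $g=o(s^3)$. It also holds whenever $G$ is asymptotic to a subcritical power, however much $g$ oscillates. Set
\[
\mathcal Q(g)=\sup\left\{\frac{\irt G(u)}{\sqrt{A(u)D(u)}}\ :\ u\in\Hr\cap L^\infty(\RT),\ u\ne0\right\}.
\]
The answer to the first question is the following.

\begin{theorem}\label{main}
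Assume \ref{g1}--\ref{g5}. Then the following statements are equivalent:
\begin{enumerate}[label=(\alph*)]
\item for every $q>0$, system \eqref{SM} has infinitely many radial solutions;
\item there are arbitrarily large $q$ for which \eqref{SM} has a nontrivial radial solution;
\item $\mathcal Q(g)=+\infty$.
\end{enumerate}
If moreover $\liminf_{s\to+\infty}G(s)/s^3>-\infty$, they are also equivalent to
\begin{equation}\label{supercubic}
\limsup_{s\to+\infty}\frac{G(s)}{s^3}=+\infty.
\end{equation}
\end{theorem}

The solutions come from two different mechanisms. We say that $g$ satisfies (O) if there is a sequence $M_n\to+\infty$ such that
\begin{equation}\tag{O}
\hbox{either}\quad g(M_n)\le0\ \hbox{ for all }n,\qquad\hbox{or}\quad
\frac{G(M_n)}{M_n^3}\to+\infty\ \hbox{ and }\ \limsup_n\frac{M_ng(M_n)}{G(M_n)}<2.
\end{equation}

\begin{theorem}\label{main2}
Assume \ref{g1}--\ref{g4} and $\mathcal Q(g)=+\infty$, and let $q>0$.
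\begin{enumerate}[label=(\roman*)]
\item If {\rm(O)} holds, then \eqref{SM} has a sequence of positive radial solutions $u_n$ with $I_q(u_n)\to-\infty$.
\item If {\rm(O)} fails and \ref{g5} holds, then for every integer $k\ge0$ system \eqref{SM} has a nontrivial radial solution with exactly $k$ nodes and $I_q(u)\ge0$.
\end{enumerate}
\end{theorem}

We do not know whether \ref{g5} can be dropped in (ii). The nonlinearities left out by Theorem \ref{main2} satisfy, at infinity, all three conditions $\liminf G/s^4>0$, $\liminf sg/G\ge2$ and $\limsup sg/G\ge6$.

As to the second question, for subquadratic $g$ one can take $q(h)=c/h$ in the theorem of \cite{ADP2}. This order is optimal when solutions are classified by their number of nodes.

\begin{theorem}\label{main3}
Assume \ref{g1}--\ref{g4}.
\begin{enumerate}[label=(\roman*)]
\item If $\limsup_{s\to+\infty}g(s)/s^2\le0$, there is $c=c(g)>0$ such that \eqref{SM} has a nontrivial radial solution with exactly $k$ nodes whenever $0<q\le c/(k+1)$.
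\item There is an absolute constant $C$ such that, if $g(s)\le\kappa s^2$ for all $s\ge0$ and \eqref{SM} has a nontrivial radial solution with $k$ nodes, then $q\le C\kappa/(k+1)$.
\end{enumerate}
\end{theorem}

We never try to bound Palais--Smale sequences. We confine $u$ to $|u|\le M$, which makes $I_q$ coercive on radial functions, and we look for heights $M$ which the resulting solutions cannot reach. Under (O), the global minimizer stays below $M_n$. At a zero of $g$ this is the classical use of the maximum principle (compare \cite{He}). In the other case of (O), we show that a minimizer reaching $M_n$ could be improved by adding a thin spherical shell; solutions with this shape appear in \cite{DW}.

When (O) fails, we construct truncated solutions with $k$ nodes and nonnegative energy, by a discrete version of the dynamical method of \cite{CMT,WW,Ia}. The main step is Proposition \ref{pr:V}: for such solutions the electrostatic potential is negligible at heights where $G(M)/M^3$ is large. A solution reaching such a height would then resemble a solution of the uncoupled equation, and a Pohozaev argument, as in \cite{CK}, shows that it cannot have only $k$ nodes.

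Section \ref{sec:trunc} deals with the truncated problem. Theorems \ref{main} and \ref{main2} are proved in Section \ref{sec:main}. Section \ref{sec:app} contains the proof of Theorem \ref{main3} and some examples.

\begin{center}{\bf NOTATION}\end{center}
\begin{itemize}
\item $\Hr$ is the space of radial functions in $H^1(\RT)$, with norm $\|\cdot\|$; $\|\cdot\|_s$ is the norm of $L^s(\RT)$, and $B_R=\{|x|<R\}$.
\item Radial functions are also regarded as functions of $r=|x|$. One-dimensional integrals always carry their differential, and $|J|$ is the measure of $J\subset\R$. A \emph{node} is a radius at which the function changes sign.
\item A \emph{radial solution} of \eqref{SM} is a weak solution $(u,\phi)\in\Hr\times\mathcal D^{1,2}(\RT)$ with $u$ bounded. It is of class $C^2$, and we identify it with $u$.
\item We fix $\delta>0$ such that $g(s)\le-\frac m2s$ for $0\le s\le\delta$.
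\item $C$ and $c$ denote positive constants whose value may change. Unless otherwise stated, they depend only on $g$, $q$ and the number $k$ of nodes.
\end{itemize}

\section{The truncated problem}\label{sec:trunc}

In this section we assume \ref{g1}--\ref{g4} and fix $q>0$.

\subsection{Some inequalities and identities}

For $u\in\Hr$, the potential $V=V_u=q\phi$ is
\begin{equation}\label{V}
V(r)=q^2\int_0^\infty\frac{t^2u^2(t)}{\max\{r,t\}}\,dt,\qquad\hbox{so that}\qquad 0\le-V'(r)\le\frac{V(r)}r.
\end{equation}
Thus $V$ is nonincreasing and $rV$ is nondecreasing. By Fubini's theorem,
\begin{equation}\label{VD}
\irt Vu^2=q^2D(u),\qquad\irt|x|\,|V'|u^2=\frac{q^2}2D(u).
\end{equation}
We write $A$ and $D$ for $A(u)$ and $D(u)$. The first inequality below is due to Lions \cite{Li}, and \eqref{ext} is a form of the radial Coulomb--Sobolev inequalities of \cite{Ru2,MMV}.

\begin{lemma}\label{le:ineq}
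For $u\in\Hr$ and $R,\eps>0$ we have
\begin{gather}
\irt|u|^3\le\sqrt{AD},\qquad V(0)\le Cq^2(AD)^{1/3},\label{lions}\\
\int_{|x|>R}\Big(|u|^3+\frac{u^2}{|x|^2}\Big)\le\eps(A+D)+C_\eps R^{-3}.\label{ext}
\end{gather}
Moreover, if $F(s)\le-c_1s^2+C_1\min\{s^2,|s|^3\}+\frac q2|s|^3$ with $c_1,C_1>0$, then
\begin{equation}\label{coercive}
\frac12A+\frac{q^2}4D-\irt F(u)\ge c(\|u\|^2+D)-C,
\end{equation}
with $c,C$ depending only on $q,c_1,C_1$.
\end{lemma}

\begin{proof}
Testing $-\Delta V=q^2u^2$ with $|u|$ gives the first inequality in \eqref{lions}. Put
\[
\alpha=\int_R^{2R}u'^2\,dr,\qquad\beta=\int_R^{2R}u^2\,dr,\qquad a_R=R^2\alpha,\qquad d_R=R^3\beta^2.
\]
Since $u^2\le\beta/R+2\sqrt{\alpha\beta}$ on $[R,2R]$, we have
\begin{equation}\label{block}
\int_R^{2R}|u|^3\,dr\le R^{-1/2}\beta^{3/2}+\sqrt2\,\alpha^{1/4}\beta^{5/4}.
\end{equation}
Hence, by Young's inequality,
\begin{align*}
\int_{R<|x|<2R}\Big(|u|^3+\frac{u^2}{|x|^2}\Big)
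&\le C\big(R^{-3/4}d_R^{3/4}+R^{-3/8}a_R^{1/4}d_R^{5/8}+R^{-3/2}d_R^{1/2}\big)\\
&\le\eps(a_R+d_R)+C_\eps R^{-3}.
\end{align*}
As $\sum_ja_{2^jR}\le A$ and $\sum_jd_{2^jR}\le D$, we obtain \eqref{ext}. Hardy's inequality and the same decomposition give
\[
q^{-2}V(0)=\int_0^\infty ru^2\,dr\le C(RA+R^{-1/2}D^{1/2}),
\]
and optimizing in $R$ completes the proof of \eqref{lions}. Finally, \eqref{coercive} follows from \eqref{ext} with $R=1$, from $\int_{B_1}u^2\le C\sqrt D$, and from $\frac q2\irt|u|^3\le\frac38A+\frac{q^2}6D$.
\end{proof}

\begin{definition}
Let $M>\delta$. An \emph{$M$-solution} is a function $u\in\Hr\cap C^{1,1}_{\rm loc}(\RT)$ such that $|u|\le M$ and $-\Delta u+V_uu=g(u)$ in the open set $\{|u|<M\}$.
\end{definition}

The radial solutions with $\|u\|_\infty<M$ are exactly the $M$-solutions which do not take the values $\pm M$. To an $M$-solution we associate the function
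\[
E(r)=\frac12u'^2+G(u)-\frac12Vu^2.
\]

\begin{lemma}\label{le:E}
If $u$ is an $M$-solution, then $E\le\max_{[0,M]}G$ and, almost everywhere,
\begin{gather}
E'=-\frac2ru'^2+\frac12|V'|u^2,\label{E1}\\
4r^3G(u)-2r^3Vu^2\le(r^4E)'\le4r^3G(u).\label{E2}
\end{gather}
Moreover
\begin{gather}
\irt E=\frac23A-\frac{q^2}{12}D,\qquad\irt G(u)=\frac16A+\frac{5q^2}{12}D,\qquad I_q(u)=\frac13A-\frac{q^2}6D,\label{poh}\\
\|u\|_2^2\le C\big(A+\sqrt{AD}\big).\label{L2}
\end{gather}
\end{lemma}

\begin{proof}
Identity \eqref{E1} follows from the equation where $|u|<M$, and from $u'=0$ where $|u|=M$. With \eqref{V} it gives \eqref{E2}, and integrating \eqref{E2} gives the upper bound for $E$.

Since $E\in L^1(\RT)$, we have $r^3E(r)\to0$ along a diverging sequence. Hence $\irt E=-\frac13\irt|x|E'$. By \eqref{E1} and \eqref{VD}, this is the first identity in \eqref{poh}, and the other two are rearrangements of it. (For solutions this is the Pohozaev identity of \cite{DM}.)

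Testing the equation with $\sign(u)\min\{|u|,\delta-|u|\}^+$, we get $\frac m2\int_{\{|u|\le\delta/2\}}u^2\le A$. Elsewhere $u^2\le2|u|^3/\delta$, so \eqref{L2} follows from \eqref{lions}.
\end{proof}

\subsection{Truncated solutions with a prescribed number of nodes}

We need a quantitative variant of the odd maps of \cite[Theorem 10]{BL2}. Let $k\ge0$, $0<\tau\le1/12$ and $\ell=\tau/(k+1)$. For $\sigma$ in the unit sphere $S^k\subset\R^{k+1}$, let $p_\sigma(z)=\sum_{j=0}^k\sigma_jz^j$, and let $Z_\sigma$ consist of the complex roots of $p_\sigma$ and of the point $1$. Define
\[
\pi_\sigma(r)=\sign(p_\sigma(r))\min\{1,\ell^{-1}\dist(r,Z_\sigma)\}\quad\hbox{for }0\le r\le1,
\]
and $\pi_\sigma(r)=0$ for $r\ge1$. The map $\sigma\mapsto\pi_\sigma$ is odd and, by Hurwitz's theorem, continuous for the uniform norm. Each $\pi_\sigma$ is $\ell^{-1}$-Lipschitz and changes sign at most $k$ times. Moreover $|\pi_\sigma|=1$ on $[0,1]$ outside a set of measure at most $2\tau$.

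For $\zeta>0$ with $G(\zeta)>0$ and $t>0$, set $\gamma(\sigma)=\zeta\pi_\sigma(\cdot/t)$. With an absolute constant $C$,
\begin{equation}\label{test}
I_q(\gamma(\sigma))\le\frac C\tau(k+1)^2\zeta^2t+Cq^2\zeta^4t^5-4\pi t^3\Big(\frac16G(\zeta)-2\tau\max_{[0,\zeta]}G^-\Big).
\end{equation}
We extend $\gamma$ by homogeneity of degree one to the closed unit ball $\mathbb B$ of $\R^{k+1}$, and we put $b=\sup_{\mathbb B}I_q\circ\gamma<+\infty$.

\begin{proposition}\label{pr:nodal}
Suppose that the right-hand side of \eqref{test} is negative. Then for every $M\ge\zeta$ there is a nontrivial $M$-solution $u$ with exactly $k$ nodes and $0\le I_q(u)\le b$.
\end{proposition}

\begin{proof}
\emph{Step 1: an approximate problem.} Choose even, Lipschitz, uniformly bounded functions $h_n$ on $[-M,M]$ such that $h_n\le-m/2$ on $[0,\delta]$, $h_n(M)=0$, and $h_n(s)\to g(s)/s$ locally uniformly in $(0,M)$. Let $F_n(s)=\int_0^s\xi h_n(\xi)\,d\xi$, and let $I^n$ be the functional $I_q$ with $F_n$ in place of $G$. Since $F_n\to G$ uniformly on $[-M,M]$, for large $n$ we have $I^n\circ\gamma<0$ on $S^k$ and $I^n\circ\gamma\le b+o(1)$ on $\mathbb B$.

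Fix such an $n>t$. Let $\mathcal K$ be the convex set of continuous radial functions which vanish outside $B_n$ and satisfy $|u|\le M$. Choose $\Lambda$ so large that $s\mapsto(\Lambda+h_n(s)-V_u(x))s$ is strictly increasing on $[-M,M]$ for all $u\in\mathcal K$ and $x\in B_n$, and that
\[
\Psi(u)=\frac\Lambda2\|u\|_2^2+\irt F_n(u)-\frac{q^2}4D(u)
\]
is convex on $\mathcal K$. This is possible because $V_u$ is uniformly bounded and $D''(u)[v,v]\le C_n\|v\|_2^2$ for $u\in\mathcal K$. Let $Tu=v$ be the solution of
\[
-\Delta v+\Lambda v=(\Lambda+h_n(u)-V_u)u\quad\hbox{in }B_n,\qquad v=0\quad\hbox{on }\partial B_n.
\]
The map $T$ is odd and continuous from $\mathcal K$ to $C^1(\overline B_n)$, with relatively compact image. It has three further properties.

First, by the maximum principle, $T(\mathcal K)\subset\mathcal K$, and $\|Tu\|_\infty\le(1-\frac m{2\Lambda})\|u\|_\infty$ if $\|u\|_\infty\le\delta$.

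Second, $T$ does not increase the number of sign changes. Indeed, on each component of $\{v\ne0\}$, the functions $u$ and $v$ have the same sign at a maximum point of $|v|$.

Third, write $\|u\|_\Lambda^2=A(u)+\Lambda\|u\|_2^2$. Then $I^n=\frac12\|\cdot\|_\Lambda^2-\Psi$, and $Tu$ is the gradient of $\Psi$ at $u$ for this norm. By convexity,
\[
I^n(Tu)\le I^n(u)-\tfrac12\|Tu-u\|_\Lambda^2\qquad\hbox{for }u\in\mathcal K\cap H_0^1(B_n).
\]
Since $I^n$ is bounded below on this set, every cluster point of an orbit $\{T^j\gamma(\sigma)\}_j$ is a fixed point of $T$, that is, a solution of
\begin{equation}\label{approx}
-\Delta u+V_uu=h_n(u)u\quad\hbox{in }B_n,\qquad u=0\quad\hbox{on }\partial B_n.
\end{equation}

\emph{Step 2: the number of nodes.} Let $\mathcal O$ be the set of $\sigma\in\mathbb B$ such that $\|T^j\gamma(\sigma)\|_\infty<\delta$ for some $j$. It is relatively open, symmetric, and contains $0$. For $\sigma\in\mathcal O$ the orbit tends to $0$, so $I^n(T^j\gamma(\sigma))\ge0$ for all $j\ge1$. By continuity this holds on $\overline{\mathcal O}$, which therefore does not meet $S^k$. If $\sigma\in\partial\mathcal O$, the cluster points of the orbit are nontrivial solutions of \eqref{approx}, with at most $k$ nodes and with $0\le I^n\le b+o(1)$.

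Suppose that $k\ge1$ and that all of them have at most $k-1$ nodes. A nontrivial radial solution of \eqref{approx} does not vanish at the origin and has only simple zeros in $(0,n]$. Hence the elements of $\mathcal K$ which are $C^1$-close to it have the same number of sign changes. By the compactness of $\partial\mathcal O$ and the second property of $T$, there is a single $j$ such that $T^j\gamma(\sigma)$ is nonzero and changes sign at most $k-1$ times for all $\sigma\in\partial\mathcal O$. Such a function is not orthogonal to all the polynomials in $r$ of degree at most $k-1$. Thus the odd continuous map
\[
\partial\mathcal O\ni\sigma\longmapsto\Big(\int_0^nr^i\,T^j\gamma(\sigma)\,dr\Big)_{i=0}^{k-1}\in\R^k
\]
has no zero, contrary to the Borsuk--Ulam theorem. So \eqref{approx} has a nontrivial solution $u_n\in\mathcal K$ with exactly $k$ nodes and $0\le I^n(u_n)\le b+o(1)$.

\emph{Step 3: the limit.} By \eqref{coercive}, $\{u_n\}_n$ is bounded in $\Hr$. By the radial lemma of \cite{Str}, there is $r_1$ independent of $n$ such that $|u_n|<\delta$ for $r\ge r_1$. There $-\Delta|u_n|+\frac m2|u_n|\le0$, so the $u_n$ decay exponentially, uniformly in $n$. Moreover $|\Delta u_n|\le C_M|u_n|$ in $B_n$, which for radial functions gives a uniform $C^{1,1}$ bound. Hence a subsequence converges in $C^1_{\rm loc}(\RT)$ and in $H^1(\RT)$ to an $M$-solution $u$, and $0\le I_q(u)\le b$.

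In each nodal domain of $u_n$, the maximum of $|u_n|$ is larger than $\delta$, so it is attained in $B_{r_1}$. It follows that $u$ is nontrivial and has at least $k$ nodes. Being the limit of $u_n$, it has at most $k$.
\end{proof}

\section{The multiplicity result}\label{sec:main}

\begin{lemma}\label{le:Q}
Assume \ref{g1}--\ref{g4}. If $\mathcal Q(g)=+\infty$, then \eqref{supercubic} holds and, for every $q>0$, $I_q$ is unbounded below on $\Hr\cap L^\infty(\RT)$. Conversely, \eqref{supercubic} and $\liminf_{s\to+\infty}G(s)/s^3>-\infty$ imply $\mathcal Q(g)=+\infty$.
\end{lemma}

\begin{proof}
If \eqref{supercubic} fails, then $G(s)\le\kappa|s|^3$ on $\R$ for some $\kappa$, and $\mathcal Q(g)\le\kappa$ by \eqref{lions}.

Let $\irt G(u)=\mu\sqrt{AD}$ with $\mu$ large. This relation is invariant under the dilations $u(\cdot/t)$, so we may assume $A=q^2D$. Since $G(s)\le Cs^6$, Sobolev's inequality gives $\mu A/q\le CA^3$. Hence $A\ge1$ and $I_q(u)=(\frac34-\frac\mu q)A\le\frac34-\frac\mu q$.

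For the converse, fix a radial $\psi\in C_0^\infty(\RT)$ with $0\le\psi\le1$ and $\psi=1$ on $B_1$, and take $u(x)=M\psi(\sqrt M\,x)$ with $M\ge1$. Then $\sqrt{AD}=CM^{3/2}$ and $\irt G(u)\ge M^{3/2}(cG(M)/M^3-C)$.
\end{proof}

\subsection{Solutions with negative energy}

\begin{proof}[Proof of Theorem \ref{main2}(i)]
Let $M=M_n$ be as in (O). Let $\tilde g$ be the odd function equal to $g$ on $[0,M]$ and to $g(M)(M+1-s)^+$ for $s\ge M$. Denote by $\tilde G$ its primitive and by $\tilde I$ the corresponding functional.

By \eqref{coercive}, $\tilde I$ is coercive on $\Hr$. It is weakly lower semicontinuous, because $\tilde G^+(s)\le C_M|s|^3$ and $\Hr$ embeds compactly in $L^3(\RT)$. So it has a minimizer $u=u_n\ge0$, and $\tilde I(u_n)\to-\infty$ by Lemma \ref{le:Q}. For large $n$, $u$ is a positive classical solution of $-\Delta u+Vu=\tilde g(u)$ which vanishes at infinity. It is enough to show that $\|u\|_\infty<M$ for large $n$.

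Suppose instead that $S=\max u=u(r_0)\ge M$ along a subsequence. Then $0<V(r_0)S\le\tilde g(S)$. This is impossible if $g(M)\le0$, which settles the first case of (O).

We may therefore assume that $g>0$ on a half-line, that $G(M)/M^3\to+\infty$, and that $Mg(M)\le(2-8\eta)G(M)$ for a fixed $\eta\in(0,1/4)$. For large $n$ we then have $-C\le\tilde G\le2G(M)$ and $S<M+1$. Put
\[
\omega=\max_{s>0}\frac{2\tilde G(s)}{s^2}=\frac{2\tilde G(a)}{a^2},\qquad w=\omega^{-1/2},\qquad K=\frac\omega a,
\]
where $\delta\le a\le M+1$. Note that $K\ge G(M)/M^3\to+\infty$ and
\begin{equation}\label{Vsmall}
V(r)\le V(r_0)\le(2-8\eta)\frac{G(M)}{M^2}\le(1-4\eta)\omega\qquad\hbox{for }r\ge r_0.
\end{equation}

\emph{Step 1: $r_0\le CKw$.} We may assume $r_0>0$. We use the function $E$ associated with $\tilde G$. By \eqref{Vsmall}, $E(r_0)\ge2\eta G(M)$ for large $n$. By Lemma \ref{le:E}, $E\le2G(M)$, so $u'^2\le CG(M)$ for $r\ge r_0$. Then \eqref{E1} shows that $E\ge\eta G(M)$ on $[r_0,(1+2c_0)r_0]$, for some $c_0>0$ independent of $n$. On this interval
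\[
u'^2+\omega u^2\ge2\eta G(M).
\]
Let $s_1=w\sqrt{\eta G(M)}<M$. Where $u\le s_1$ we have $|u'|\ge s_1/w$. So, if $u$ came down to $s_1$ before the radius $(1+2c_0)r_0-w$, it would keep decreasing and would vanish. Since $u>0$, either $c_0r_0\le w$, or $u\ge s_1$ on $[r_0,(1+c_0)r_0]$. In the latter case \eqref{V} and \eqref{Vsmall} give
\[
c_0q^2r_0^2s_1^2\le V(r_0)\le\frac{2G(M)}{M^2},\qquad\hbox{whence}\qquad r_0\le\frac{C\sqrt\omega}M\le\frac{C\sqrt\omega}a=CKw.
\]

\emph{Step 2: adding a shell lowers the energy.} Let $R=K^{3/2}w$ and $\ell=K^{1/4}w$. By Step 1, $R\ge r_0$ for large $n$. Hence $q^2R\int_R^{2R}u^2\,dr\le V(R)\le\omega$, and the mean value of $u^2$ on $[R,2R]$ is at most $a^2/(q^2K)$. So there is an interval $J\subset[R,2R]$ of length $\ell$ with
\[
\int_Ju^2\,dr\le Ca^2\ell/K.
\]
Let $\psi(r)=\min\{1,w^{-1}\dist(r,\R\setminus J)\}$ and $\hat u=\max\{u,a\psi\}$. Since $0\le\hat u^2-u^2\le a^2\psi^2$,
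\[
\tilde I(\hat u)-\tilde I(u)\le\frac12A(a\psi)+\frac{q^2}4D(a\psi)+\int_{|x|\in J}\Big[\frac12V(\hat u^2-u^2)-\tilde G(\hat u)+\tilde G(u)\Big].
\]
Here $A(a\psi)\le C\omega a^2wR^2$ and $D(a\psi)\le Ca^4\ell^2R^3$. The expression in brackets is at most $C\omega a^2$ on the two intervals of length $w$ where $\psi<1$. Where $\psi=1$, the definition of $\omega$ and \eqref{Vsmall} show that it is at most
\[
-\tfrac12(\omega-V)(a^2-u^2)^+\le-2\eta\omega(a^2-u^2).
\]
As $w/\ell=a^2\ell R/\omega=K^{-1/4}$, we conclude that
\[
\tilde I(\hat u)-\tilde I(u)\le4\pi\omega a^2\ell R^2\big(-2\eta+CK^{-1/4}\big)<0
\]
for large $n$. This contradicts the minimality of $u$.
\end{proof}

\subsection{An a priori estimate for the electrostatic potential}

In this subsection and in the next one we assume the hypotheses of Theorem \ref{main2}(ii) and fix $k\ge0$. Since (O) fails, $g>0$ on a half-line. So $G$ is eventually increasing, $G(s)\ge-C\min\{1,s^2\}$, and $G(s)\to+\infty$ by \eqref{supercubic}. Moreover, for every $\eps\in(0,1)$ there is $\Lambda_\eps$ such that
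\begin{equation}\label{weakAR}
sg(s)\ge(2-\eps)G(s)-\Lambda_\eps|s|^3\qquad\hbox{whenever }G(s)>0.
\end{equation}
Otherwise there would be $s_n\ge\delta$ with $-Cs_n^3\le s_ng(s_n)<(2-\eps)G(s_n)-ns_n^3$. Then $G(s_n)/s_n^3\to+\infty$, hence $s_n\to+\infty$, and (O) would hold.

Let $u$ be an $M$-solution with at most $k$ nodes. For $\eps\in(0,1/4]$ and $L\ge1$, put
\[
W(r,s)=\eps(1+V(r))s^2+L\Big(s^3+\frac{s^2}{r^2}\Big).
\]
This function is nonincreasing in $r>0$ and increasing in $s\ge0$. We are going to show that $u$ must oscillate as long as $E$ exceeds $W$, and then to deduce a bound for $E$. The constants $C,c$ below do not depend on $\eps$, $L$, $M$ or $u$.

\begin{lemma}\label{le:osc}
For every $\eps\in(0,1/4]$ there is $L$, independent of $M$ and $u$, with the following property. Let $J\subset(0,+\infty)$ be a compact interval and let $s,P>0$ be such that
\[
|u(r)|\le s,\qquad W(r,s)\le P\le E(r)\le4P\qquad\hbox{for }r\in J.
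\]
Then
\begin{equation}\label{osc1}
u'^2\le\frac{CP}\eps\quad\hbox{on }J,\qquad\int_J\frac2ru'^2\,dr\le\frac P2.
\end{equation}
If moreover $|u|<M$ in the interior of $J$, then
\begin{equation}\label{osc2}
|J|\le\frac{10(k+1)s}{\sqrt P}\le\frac12\min J,\qquad\int_J\frac12|V'|u^2\,dr\le\frac P2.
\end{equation}
\end{lemma}

\begin{proof}
On $J$ we have $(1+V)s^2\le P/\eps$, $s^3\le P/L$ and $s/r\le\sqrt{P/L}$. The bound on $u'^2=2E-2G(u)+Vu^2$ follows at once.

Consider a point of $J$ where $|u|<M$ and $u'^2\le P$. There $G(u)-\frac12Vu^2\ge P/2$, and \eqref{weakAR} gives
\begin{align}
-uu''&=ug(u)-Vu^2+\frac2ruu'\nonumber\\
&\ge(2-\eps)\Big(G(u)-\frac12Vu^2\Big)-\frac\eps2Vu^2-\Lambda_\eps|u|^3-\frac2r|uu'|\nonumber\\
&\ge\Big(\frac38-\frac{\Lambda_\eps}L-\frac2{\sqrt L}\Big)P\ge\frac P4,\label{concave}
\end{align}
if $L$ is large. The zeros of $u$ in $J$ are simple, because $E>0$, so they divide $J$ into at most $k+1$ intervals. By \eqref{concave}, in each of these intervals $|u|$ has no interior local minimum with value less than $M$. So $|u|$ is first nondecreasing and then nonincreasing there, and
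\begin{equation}\label{TV}
\int_J|u'|\,dr\le2(k+1)s.
\end{equation}
Consequently $\int_J\frac2ru'^2\,dr\le CP/\sqrt{\eps L}$, which proves \eqref{osc1} for $L$ large.

Assume now that $|u|<M$ in the interior of $J$. By \eqref{TV}, the subset of $J$ where $u'^2>P$ has measure at most $2(k+1)s/\sqrt P$. By \eqref{concave}, in each of the above intervals $u'$ passes through $[-\sqrt P,\sqrt P]$ at most once, and with $|u''|\ge P/(4s)$. This takes a length at most $8s/\sqrt P$. So $|J|\le10(k+1)s/\sqrt P\le10(k+1)L^{-1/2}\min J$. Since $|V'|u^2\le Vs^2/r\le P/(\eps r)$, we obtain \eqref{osc2} by enlarging $L$.
\end{proof}

From now on $L$ is the number given by Lemma \ref{le:osc}.

\begin{lemma}\label{le:point}
For every $r>0$ we have $E(r)\le2W\big(r,\sup_{[r,+\infty)}|u|\big)$.
\end{lemma}

\begin{proof}
Let $s=\sup_{[r,+\infty)}|u|$, which we may suppose positive, and let $P=W(r,s)$. Suppose that $E(r)>2P$. Since $E\in L^1(\RT)$, there is an interval $[r_1,r_2]\subset[r,+\infty)$ on which $P\le E\le2P$, with $E(r_1)=2P$ and $E(r_2)=P$. But \eqref{E1} and \eqref{osc1} give $E(r_1)-E(r_2)\le P/2$.
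\end{proof}

\begin{lemma}\label{le:int}
For every $R>0$ we have
\[
\int_R^{2R}E^+\,dr\le\frac C{\sqrt\eps}\int_R^{3R}W(r,|u(r)|)\,dr.
\]
\end{lemma}

\begin{proof}
Given $P>0$, define $s$ by $W(R,s)=P$ and set
\[
X_P=\{r\in[R,2R]:2P\le E(r)<3P\},\qquad Y_P=\{r\in[R,3R]:|u(r)|\ge s/2\}.
\]
We claim that $|X_P|\le C\eps^{-1/2}|Y_P|$. We may suppose $X_P\ne\emptyset$. Then $P\le W(R,M)$ by Lemma \ref{le:point}, so $s\le M$.

Let $r_0\in X_P\setminus Y_P$. Let $r_1$ be the first radius after $r_0$ at which $|u|=s$ or $E\notin(P,4P)$. By \eqref{osc2}, $r_1$ exists, $r_1\le3R$, and $r_1-r_0\le\ell:=10(k+1)s/\sqrt P$. By \eqref{E1}, \eqref{osc1} and \eqref{osc2}, we have $|E(r_1)-E(r_0)|\le P/2$. Hence $|u(r_1)|=s$. As $|u(r_0)|<s/2$, the bound on $u'$ in \eqref{osc1} yields
\[
|Y_P\cap[r_0,r_0+\ell]|\ge c\sqrt\eps\,\ell.
\]
Integrating over $r_0\in X_P\setminus Y_P$, we get $c\sqrt\eps\,\ell\,|X_P\setminus Y_P|\le\ell\,|Y_P|$, and the claim follows.

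Since $V(r)\ge V(R)/3$ on $[R,3R]$, we have $W(r,|u(r)|)\ge P/36$ on $Y_P$. Summing over $P=(3/2)^j$, $j\in\mathbb Z$, we obtain
\[
\int_R^{2R}E^+\,dr\le\sum_P3P|X_P|\le\frac C{\sqrt\eps}\sum_PP|Y_P|\le\frac C{\sqrt\eps}\int_R^{3R}W(r,|u(r)|)\,dr.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:V}
Let $u$ be an $M$-solution with at most $k$ nodes and $I_q(u)\ge0$, and let $\kappa=M^{-3}\max_{[0,M]}G$. Then
\[
\|V_u\|_\infty\le C(1+\kappa)^{2/3}M.
\]
\end{proposition}

\begin{proof}
By \eqref{poh}, the inequality $I_q(u)\ge0$ means $q^2D\le2A$. Then \eqref{poh} and \eqref{L2} give
\[
\irt E\ge\frac12A,\qquad\irt(1+V)u^2\le CA.
\]
Apply Lemma \ref{le:int} at the radii $2^jR$, multiply by $(2^jR)^2$ and sum over $j\ge0$. This gives
\[
\int_{|x|>R}E\le C\sqrt\eps\irt(1+V)u^2+\frac{CL}{\sqrt\eps}\int_{|x|>R}\Big(|u|^3+\frac{u^2}{|x|^2}\Big).
\]
We now fix $\eps$, depending only on $g,q,k$, so that the first term is at most $A/8$. This also fixes $L$. By \eqref{ext}, the second term is at most $A/8+CR^{-3}$. In $B_R$ we use the bound $E\le\kappa M^3$ of Lemma \ref{le:E}. Altogether
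\[
\frac14A\le C\kappa M^3R^3+CR^{-3}.
\]
The choice $R=M^{-1/2}$ gives $A\le C(1+\kappa)M^{3/2}$. Finally, $\|V\|_\infty=V(0)\le CA^{2/3}$ by \eqref{lions}.
\end{proof}

\subsection{Solutions with a prescribed number of nodes}

We keep $\eps$ and $L$ fixed as in the last proof. Hypothesis \ref{g5} enters only in the choice of the heights.

\begin{lemma}\label{le:heights}
There are $\rho\in[4,6)$ and $M_n\to+\infty$ such that $\kappa_n:=G(M_n)/M_n^3\to+\infty$ and the functions $H_n(s)=G(M_ns)/G(M_n)$ satisfy
\begin{equation}\label{Hlow}
H_n(s)\ge|s|^\rho-o(1)\qquad\hbox{uniformly on }[-1,1].
\end{equation}
Moreover, either $\rho=4$, or $H_n$ converges uniformly on $[-1,1]$ to a Lipschitz function $H$ with $sH'(s)\le\rho H(s)$ almost everywhere.
\end{lemma}

\begin{proof}
Suppose first that $\liminf_{s\to+\infty}G(s)/s^4=0$. By \eqref{supercubic} there are $s_n\to+\infty$ with $G(s_n)\ge n^4s_n^3$. Since $G$ is eventually increasing, for large $n$
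\[
\mu_n:=\min_{s_n\le s\le ns_n}\frac{G(s)}{s^4}\ge\frac1{s_n}.
\]
Let $M_n$ be the first $s\ge ns_n$ with $G(s)/s^4\le\mu_n$. Then $G(s)/s^4\ge\mu_n=G(M_n)/M_n^4$ on $[s_n,M_n]$. Hence $H_n(s)\ge s^4$ on $[1/n,1]$, and $\kappa_n=\mu_nM_n\ge n$. As $G$ is bounded below, \eqref{Hlow} holds with $\rho=4$.

In the second case of \ref{g5} we may assume $\rho>4$, and we take any $M_n\to+\infty$ with $\kappa_n\to+\infty$. By Helly's theorem, a subsequence of $\{H_n\}_n$ converges pointwise on $(0,1]$ to a nondecreasing function $H$ with $H(1)=1$. By \ref{g5}, $H(s)/s^\rho$ is nonincreasing. Thus $H(s)\ge s^\rho$, $H$ is locally Lipschitz, and $0\le sH'\le\rho H$. By \eqref{weakAR}, on compact subsets of $(0,1]$ we have $sH_n'\ge\frac74H_n-C/\kappa_n$ for large $n$. Therefore $H(s)\le s^{7/4}$, and $H$ extends to an even Lipschitz function with $H(0)=0$. The convergence is uniform, because $H$ is continuous and $G$ is eventually increasing.
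\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(ii)]
Let $M_n$ be given by Lemma \ref{le:heights}. For large $n$ we have $\max_{[0,M_n]}G=G(M_n)$. With $\zeta=M_n$, $t=M_n^{-1/2}$ and $\tau=1/12$, the right-hand side of \eqref{test} is at most $M_n^{3/2}(C-c\kappa_n)<0$. Proposition \ref{pr:nodal} provides a nontrivial $M_n$-solution $u_n$ with exactly $k$ nodes and $I_q(u_n)\ge0$. We are done if $\|u_n\|_\infty<M_n$ for some $n$, so suppose that $\|u_n\|_\infty=M_n$ for all large $n$.

Let $V_n$ and $E_n$ be the functions associated with $u_n$. Put $w_n=M_n/\sqrt{G(M_n)}$ and
\[
v_n(y)=\frac{u_n(w_ny)}{M_n},\quad\nu_n(y)=w_n^2V_n(w_ny),\quad e_n(y)=\frac{E_n(w_ny)}{G(M_n)},\quad S_n(y)=\sup_{[y,+\infty)}|v_n|.
\]
Then
\begin{equation}\label{en}
e_n=\frac12v_n'^2+H_n(v_n)-\frac12\nu_nv_n^2,\qquad e_n'=-\frac2yv_n'^2+\frac12|\nu_n'|v_n^2.
\end{equation}
By \eqref{V} and Proposition \ref{pr:V}, $y|\nu_n'|\le\nu_n\le C\kappa_n^{-1/3}\to0$. By Lemma \ref{le:E}, $e_n\le1$, so $v_n'$ is uniformly bounded.

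For $z\ge y$, \eqref{en} gives $H_n(v_n(z))\le e_n(y)+\nu_n(0)$. Combining this with \eqref{Hlow} and Lemma \ref{le:point}, we get
\[
S_n(y)^\rho-o(1)\le e_n(y)\le\frac{2LS_n(y)^2}{y^2}+o(1)
\]
uniformly in $y>0$. In particular $S_n(y)\le Cy^{-2/(\rho-2)}+o(1)$. Hence, along a subsequence, $v_n\to v$ uniformly on $[0,+\infty)$ and $e_n\to e$ locally uniformly in $(0,+\infty)$. With $S(y)=\sup_{[y,+\infty)}|v|$, the limits satisfy $\max|v|=1$, $v'^2\le2e\le2$ and
\begin{equation}\label{decay}
S(y)\le Cy^{-\frac2{\rho-2}},\qquad e(y)\le\frac{2LS(y)^2}{y^2}\le Cy^{-\frac{2\rho}{\rho-2}}.
\end{equation}

\emph{Case $\rho=4$.} By \eqref{E2}, \eqref{Hlow} and \eqref{decay},
\begin{equation}\label{serrin}
4\int_0^yz^3v^4\,dz\le y^4e(y)\le2Ly^2S(y)^2\le C.
\end{equation}
Since $|v|\le C/y$ and $|v'|\le C/y^2$, the function $yv(y)$ is Lipschitz in the variable $\log y$. By \eqref{serrin}, its fourth power is integrable with respect to $dy/y$. Therefore $yv(y)\to0$, and so $yS(y)\to0$, as $y\to+\infty$. Now \eqref{serrin} gives $v\equiv0$, a contradiction.

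\emph{Case $\rho>4$.} By \eqref{en}, $v_n'^2\to2(e-H(v))$ locally uniformly in $(0,+\infty)$. Near a point where this limit is positive, $v_n'$ has a constant sign, which is eventually independent of $n$ because $v_n\to v$. Hence $v_n'\to v'$ locally uniformly, and
\[
e=\frac12v'^2+H(v),\qquad e'=-\frac2yv'^2.
\]
On the open set $\{v'\ne0\}$, it follows that $v'$ is locally Lipschitz and $\Delta v=-H'(v)$ almost everywhere. Since $H'$ is bounded and $v'$ is continuous, $v'$ is locally Lipschitz on all of $(0,+\infty)$, and $\Delta v=0$ almost everywhere on $\{v'=0\}$. So $-v\Delta v\le\rho H(v)$ almost everywhere. The function $\mathcal P=y^3e+\frac12y^2vv'$ therefore satisfies
\[
\mathcal P'=y^2\Big(3H(v)+\frac12v\Delta v\Big)\ge\Big(3-\frac\rho2\Big)y^2|v|^\rho.
\]
But $\mathcal P(0^+)=0$, and by \eqref{decay} $|\mathcal P(y)|\le Cy^{(\rho-6)/(\rho-2)}\to0$ as $y\to+\infty$. Again $v\equiv0$, a contradiction.
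\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (a) implies (b). If $u$ is a nontrivial radial solution, then \eqref{poh} gives $\irt G(u)\ge\frac{\sqrt{10}}6\,q\sqrt{AD}$, so (b) implies (c). Theorem \ref{main2} shows that (c) implies (a). The last assertion is contained in Lemma \ref{le:Q}.
\end{proof}

\section{Some applications}\label{sec:app}

\subsection{The number of nodes for small coupling}

\begin{proof}[Proof of Theorem \ref{main3}(i)]
Take $\zeta$ as in \ref{g4}, and fix $\tau$ so small that the last parenthesis in \eqref{test} is positive. The right-hand side of \eqref{test} becomes
\[
C_1(k+1)^2t+C_2q^2t^5-3c_0t^3,
\]
with positive constants depending only on $g$. For $t^2=C_1(k+1)^2/c_0$ this is negative as soon as $C_2q^2t^2\le c_0$, that is, for $q\le c(g)/(k+1)$.

For every $M\ge\zeta$, Proposition \ref{pr:nodal} then gives a nontrivial $M$-solution $u$ with exactly $k$ nodes and $I_q(u)\le b$, where $b$ does not depend on $M$. By our assumption, \eqref{coercive} applies to $F=G$, so $A$ and $D$ are bounded independently of $M$. Also, $g(s)\le\kappa s^2$ for $s\ge0$ and some $\kappa$. By Kato's inequality, $-\Delta|u|\le\kappa u^2$ in $\RT$. The maximum principle and \eqref{lions} give
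\[
|u|\le\kappa q^{-2}V\le C\kappa(AD)^{1/3}.
\]
For large $M$ we thus have $\|u\|_\infty<M$, and $u$ solves \eqref{SM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(ii)]
In this proof all constants are absolute. We replace $u$ by $\kappa u$, keep $V$ unchanged, and put $\mu=q/\kappa$. Then $-\Delta V=\mu^2u^2$ and
\begin{equation}\label{nehari}
\int_\Omega\big(|\nabla u|^2+Vu^2\big)\le\int_\Omega|u|^3
\end{equation}
for every union $\Omega$ of nodal domains. Taking $\Omega=\RT$ and using \eqref{lions}, we get $\mu\le1/2$. So we may assume $k\ge1$.

Let $Y(r)=r^2V(r)$. By \eqref{V}, $Y(r)/r$ is nondecreasing. With $\alpha,\beta$ as in \eqref{block}, we also have
\begin{equation}\label{charge}
V(R)\ge\mu^2R\beta.
\end{equation}

\emph{Step 1: position of the nodes.} Let $z$ be a node. In $B_z$, \eqref{nehari} and the Gagliardo--Nirenberg inequality give $\|\nabla u\|_{L^2(B_z)}\le C\|u\|_{L^2(B_z)}^3$. By Poincar\'e's inequality $\int_{B_z}u^2\ge c/z$, and so $Y(z)\ge c\mu^2$.

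On the other hand, by \eqref{block}, Young's inequality and \eqref{charge},
\[
\int_R^{2R}|u|^3\,dr\le\frac18\alpha+C\Big[(\mu^2Y(R))^{-1/2}+(\mu^4Y(R))^{-1/3}\Big]V(R)\beta.
\]
If $\mu^4Y(z)$ were larger than a suitable absolute constant, the right-hand side would be at most $\frac18\int_R^{2R}(u'^2+Vu^2)\,dr$ for all $R\ge z$. This would contradict \eqref{nehari} on $\{|x|>z\}$. Hence
\[
c\mu^2\le Y(z)\le C\mu^{-4}.
\]
The ratio of any two nodes is therefore at most $C\mu^{-6}$. So at most $C\log(1/\mu)$ of the intervals $[2^j,2^{j+1}]$ contain a node.

\emph{Step 2: counting.} Suppose that $[R,2R]$ contains $n+1\ge2$ nodes, which delimit intervals $J_1,\dots,J_n$. Let $\alpha_i$ and $\beta_i$ be the integrals of $u'^2\,dr$ and $u^2\,dr$ over $J_i$. On $J_i$ we have $u^4\le\alpha_i\beta_i$, so \eqref{nehari} gives
\[
\alpha_i+V(R)\beta_i\le C\alpha_i^{1/4}\beta_i^{5/4}.
\]
Hence $\alpha_i+V(R)\beta_i\le C\beta_i^{5/3}$. Since $\beta_i\le|J_i|^2\alpha_i$, we get $\beta_i\ge c(|J_i|^{-3}+V(R)^{3/2})$. We sum over $i$, using $\sum_i|J_i|^{-3}\ge n^4R^{-3}$, and apply \eqref{charge}:
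\[
Y(R)\ge c\mu^2\big(n^4+nY(R)^{3/2}\big).
\]
It follows that
\[
n\le\frac C\mu\min\big\{(\mu^2Y(R))^{1/4},(\mu^2Y(R))^{-1/2}\big\}.
\]
As $Y(2R)\ge2Y(R)$, the sum of these bounds over $R=2^j$, $j\in\mathbb Z$, is at most $C/\mu$. Together with Step 1, this gives $k+1\le C/\mu$.
\end{proof}

\subsection{Two examples}

Let $2<p<5$, $\lambda\in\R$ and
\[
g(s)=-s+|s|^{p-1}s\,(1+\lambda\cos s).
\]
Then $G(s)\sim s^{p+1}/(p+1)$ as $s\to+\infty$, so \eqref{SM} has infinitely many radial solutions for all $q>0$ and all $\lambda$. If $(p+1)(1-|\lambda|)\ge2$, there is a solution with any prescribed number of nodes. If $(p+1)(1-|\lambda|)<2$, there are infinitely many positive radial solutions.

Next, let $g$ satisfy \ref{g1} and \ref{g2}, with
\[
G(s)=s^{3+\frac12\sin(\log\log s)}\qquad\hbox{for large }s.
\]
Here $\liminf_{s\to+\infty}G(s)/s^3=0$. Nevertheless \eqref{supercubic} and \ref{g5} hold, and $sg(s)/G(s)\ge3-1/\sqrt2>2$ for large $s$. By Theorem \ref{main2}(ii), for every $q>0$ and every $k\ge0$ there is a nontrivial radial solution with exactly $k$ nodes.

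\end{document}
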